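\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=3pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
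\DeclareMathOperator{\re}{Re}

\title[Oka--Weil and Bernstein--Walsh--Siciak theorems]{The Oka--Weil and
Bernstein--Walsh--Siciak theorems for polynomials with exponents in an
arbitrary compact convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a compact convex set $S\subset\R^n_+$ containing $0$, let $\cP^S_m$
denote the polynomials with exponents in $mS$. We prove that the Oka--Weil
theorem for the ring $\bigcup_m\cP^S_m$ holds on every compact $S$-convex
subset of $\C^n$, for all $S$ and $n$, and that the convergence is
geometric. This settles a question of Sigurðardóttir, which Van and Chi had
answered for $n=2$, for rational polyhedral cones and in some further
cases. The result is a special case of a weighted approximation theorem for
bounded holomorphic functions on sublevel sets, possibly unbounded, of
functions in the Lelong class of $S$. The same theorem gives the
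Bernstein--Walsh--Siciak theorem for every $S$, with weights and as an
equivalence. The proof combines averages over subtori, the flatness theorem
and $L^2$ estimates on $(\C^*)^n$. We also prove the rational Oka--Weil
theorem for every cone and the Oka--Stolzenberg criterion for every compact
set.
\end{abstract}
\maketitle

\section{Introduction}

By the Oka--Weil theorem, the polynomials are uniformly dense among the
functions holomorphic near a polynomially convex compact set
$K\subset\C^n$; see \cite{Stout}. Its quantitative form is the
Bernstein--Walsh--Siciak theorem \cite{Sic}: for regular $K$, the geometric
rate of approximation is determined by the largest sublevel set of the
extremal function of $K$ to which the function extends. In this paper we
prove both theorems for polynomials whose degree is measured by an
arbitrary compact convex set.

Throughout, $S$ is a compact convex subset of $\R^n_+$ containing the
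origin, and compact sets are assumed to be nonempty. We put
\[
 \cP^S_m=\spn\{z^\alpha:\ \alpha\in mS\cap\Z^n\},\qquad
 \cP^S=\bigcup_{m\ge0}\cP^S_m .
\]
For a compact set $K\subset\C^n$ and $R\ge1$ let
\[
 K_R=\bigl\{z\in\C^n:\ |p(z)|\le R^m\|p\|_K\ \text{for all }m\ge1
 \text{ and }p\in\cP^S_m\bigr\}.
\]
Then $K_1$ is the hull $\widehat K^S$ of Sigurðardóttir \cite{Sig}, who
calls $K$ \emph{$S$-convex} when $\widehat K^S=K$. This hull may be
unbounded. A \emph{weight} on $K$ is a lower semicontinuous function
$q:K\to\R\cup\{+\infty\}$. Following \cite{MSiS}, for a bounded function
$f$ on $K$ we write
\[
 d^S_{K,q,m}(f)=\inf_{p\in\cP^S_m}\|(f-p)e^{-mq}\|_K,\qquad
 d^S_{K,m}(f)=d^S_{K,0,m}(f).
\]

Sigurðardóttir \cite[Theorem~1.1]{Sig} obtained the Oka--Weil theorem for
$\cP^S$ on compact $S$-convex subsets of $(\C^*)^n$, and raised the problem
of sets that meet the coordinate hyperplanes. Van and Chi
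\cite[Theorems~1 and~3]{VC} solved it when the cone $\R_+S$ is rational
polyhedral, when $n=2$, and for certain other cones. They gave several
equivalent forms of the remaining case \cite[Theorem~2]{VC} and left it
open. Our first theorem solves the problem for all $S$ and supplies a rate.

\begin{mainthm}\label{thmA}
Let $K\subset\C^n$ be compact, let $R\ge1$, and assume that $K_R$ is
compact. If $f$ is holomorphic near $K_R$, then
\[
 \limsup_{m\to\infty}d^S_{K,m}(f)^{1/m}<\frac1R .
\]
In particular, on every compact $S$-convex set $K\subset\C^n$, every
function holomorphic near $K$ is the uniform limit of a geometrically
convergent sequence $p_m\in\cP^S_m$.
\end{mainthm}

Without the rate, the last assertion needs only a short addition to the
arguments of \cite{VC}. We give it in Theorem~\ref{thm:cones}, together
with the rational version. Most of the paper is devoted to a stronger
result, which requires no compactness of hulls. Let
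$\varphi_A(x)=\max_{s\in A}\ip sx$ be the support function of a compact set
$A\subset\R^n$. The \emph{Lelong class} $\cL^S$ consists of the
plurisubharmonic functions $u$ on $\C^n$ for which
$u(z)-\varphi_S(\log|z_1|,\ldots,\log|z_n|)$ is bounded above on
$(\C^*)^n$; see \cite{MSSS}. It contains $m^{-1}\log|p|$ for every nonzero
$p\in\cP^S_m$.

\begin{mainthm}\label{thmB}
Let $u\in\cL^S$ and $\Omega=\{u<0\}$. Let $K\subset\C^n$ be compact and let
$q$ be a weight with $u\le q$ on $K$. If $f:\Omega\cup K\to\C$ is bounded,
and holomorphic on $\Omega$, then
\[
 \limsup_{m\to\infty}d^S_{K,q,m}(f)^{1/m}\le1 .
\]
In particular, if $K\subset\Omega$, then
$\limsup_md^S_{K,m}(f)^{1/m}\le\exp(\max_Ku)<1$.
\end{mainthm}

Theorem~\ref{thmB} is an Oka--Weil theorem that applies to sets with
unbounded hull. For Reinhardt sets $K$, Sigurðardóttir
\cite[Theorem~1.2]{Sig} showed that a function holomorphic near
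$\widehat K^S$ is approximable as soon as it is bounded on $\widehat K^S$.
For general $K$ this is false (Example~\ref{ex:lines}), and boundedness on
a sublevel set takes its place.

We next apply Theorem~\ref{thmB} to the extremal function and its sublevel
sets,
\[
 V^S_{K,q}=\sup\{u\in\cL^S:\ u\le q\ \text{on }K\},\qquad
 X_r=\{z\in\C^n:\ V^S_{K,q}(z)<\log r\}.
\]
We call $(K,q)$ \emph{regular} if $V^S_{K,q}\in\cL^S$. By
\cite[Proposition~4.5]{MSSS}, this holds if $\{q<+\infty\}$ is not
pluripolar and $V^S_{K,q}$ is continuous.

\begin{mainthm}\label{thmC}
Let $(K,q)$ be regular, let $f:K\to\C$ be bounded, and let $R>0$. Then the
following two statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup_md^S_{K,q,m}(f)^{1/m}\le1/R$.
\item There is a holomorphic function on $X_R$ which is bounded on $X_r$
for every $r<R$ and agrees with $f$ on $\{z\in K:\ q(z)<\log R\}$.
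\end{enumerate}
\end{mainthm}

For $q=0$, continuous $V^S_{K,0}$ and lower sets $S$, that is, sets
containing the box $\prod_j[0,s_j]$ for each $s\in S$, this equivalence is
due to Bos and Levenberg \cite[Theorem~3.1]{BL}; see
\cite[Corollary~1.4]{MSiS}. General sets $S$ were studied by Magnússon,
Sigurðsson and Snorrason. The implication (i)$\Rightarrow$(ii) is
essentially their Theorem~1.1 in \cite{MSiS}. Their converse
\cite[Theorem~1.2]{MSiS} assumes that $V^S_{K,q}$ is continuous, that $X_R$
is bounded and contains $K$, and that the rational points are dense in $S$.
Its approximants have exponents in the dilates of certain hulls
$\widehat S_{\Gamma_m}\supset S$, so they need not belong to $\cP^S$. They
note that they did not find a weighted statement in the form of an
equivalence. Theorem~\ref{thmC} provides one, with approximants in
$\cP^S_m$ itself.

The main difficulty in Theorem~\ref{thmB} is arithmetic. The $L^2$ method
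produces polynomials with exponents within a distance $\delta$ of $mS$, at
the cost of a power of $1/\delta$. However, lattice points outside $mS$ can
be superexponentially close to it \cite[Section~4]{MSiS}. The remedy in
\cite{Sig,MSiS} is to replace $S$ by an inscribed rational polytope. When
$\Omega$ is unbounded, this can enlarge the sublevel sets far beyond the
domain of $f$. We therefore modify $u$ and $f$ together. Far out in the
torus both are almost invariant under suitable subtori, and we replace them
there by invariant functions. The pieces fit together into a
plurisubharmonic weight whose growth is that of a rational polytope, and
into an almost holomorphic function on its sublevel set.

Our last theorem is a version of Stolzenberg's criterion \cite{Stolz}. It
was proved in \cite[Theorem~4]{VC} under the hypothesis that $K$ has a
compact hull with respect to a finitely generated monomial subring of
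$\cP^S$.

\begin{mainthm}\label{thmD}
Let $K\subset\C^n$ be any compact set and let $z\in\C^n$. Then
$z\notin\widehat K^S$ if and only if some $\cP^S_m$ contains a continuous
path $(p_t)_{t\ge0}$ of polynomials without zeros on $K$ such that
$p_0(z)=0$ and each compact subset of $\C^n$ is disjoint from $\{p_t=0\}$
for all large $t$.
\end{mainthm}

Section~\ref{sec:cones} treats the qualitative theorems and is independent
of the rest. Sections~\ref{sec:lattice} and~\ref{sec:averages} prepare the
proof of Theorem~\ref{thmB}, which occupies Section~\ref{sec:weight}.
Theorems~\ref{thmA}, \ref{thmC} and~\ref{thmD} are proved in
Section~\ref{sec:applications}.

\section{Arbitrary cones: polynomial and rational approximation}
\label{sec:cones}

Let $\Gamma\subset\R^n_+$ be a convex cone containing $0$, not necessarily
closed, and let $\cP^\Gamma$ be the span of the monomials with exponents in
$\Gamma$. Thus $\cP^S=\cP^{\R_+S}$. As in \cite{VC}, put
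\begin{align*}
 \widehat K^\Gamma&=\{z\in\C^n:\ |p(z)|\le\|p\|_K\ \text{for all }
 p\in\cP^\Gamma\},\\
 \cR_\Gamma(K)&=\{z\in\C^n:\ p(z)\in p(K)\ \text{for all }p\in\cP^\Gamma\},
\end{align*}
and call $\beta\in\Z^n$ \emph{good} if $\beta,\beta+e_1,\ldots,\beta+e_n$
lie in $\Gamma$. We use two results of Van and Chi.
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item If a compact set $K$ equals $\widehat K^\Gamma$ or $\cR_\Gamma(K)$,
there are good exponents $\beta^1,\ldots,\beta^r$ such that the monomials
$z^{\beta^k}$ have no common zero on $K$ \cite[Corollary~2.2]{VC}.
\item A unital homomorphism $\cP^\Gamma\to\C$ that is nonzero on $z^\beta$
for some good $\beta$ is the evaluation at a point of $\C^n$
\cite[Lemma~3.1]{VC}.
\end{enumerate}
The next proof follows that of \cite[Theorem~3.3]{VC}, which concerns
finitely generated algebras and uses the corresponding special case of
Shilov's idempotent theorem. The new step is to apply the full theorem
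\cite[Chapter~III]{Gam}: the indicator function of an open and closed
subset of the spectrum of a commutative unital Banach algebra is the
Gelfand transform of an element of the algebra.

\begin{theorem}\label{thm:cones}
Let $K\subset\C^n$ be compact and let $f$ be holomorphic near $K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\widehat K^\Gamma=K$, then $f$ lies in the closure of
$\cP^\Gamma$ in $C(K)$.
\item If $\cR_\Gamma(K)=K$, then $f$ lies in the closure in $C(K)$ of the
quotients $p_1/p_2$ with $p_1,p_2\in\cP^\Gamma$ and $0\notin p_2(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the closure in question, let $X$ be its spectrum, and let
$K'\subset X$ be the compact set of evaluations at points of $K$. Take
$\beta^1,\ldots,\beta^r$ from (V1). The set $Y$ of characters annihilating
every $z^{\beta^k}$ is closed and disjoint from $K'$.

Let $\psi\in X\setminus Y$. By (V2) there is $w\in\C^n$ with $\psi(p)=p(w)$
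for $p\in\cP^\Gamma$. In case (a) we have $|p(w)|\le\|p\|_K$. In case (b)
we have $p(w)\in p(K)$, since otherwise $p-p(w)$ would be an invertible
element of $A$ in the kernel of $\psi$. In both cases $w\in K$, and
$\psi\in K'$ by multiplicativity and density. Hence $X=K'\cup Y$. Shilov's
theorem gives $h\in A$ whose Gelfand transform is $0$ on $K'$ and $1$ on
$Y$. As $A\subset C(K)$, we get $h=0$. Thus $Y=\varnothing$ and $X=K'$.

It follows that $\sum_kz^{\beta^k}h_k=1$ for some $h_k\in A$, and so
$z_j=\sum_kz^{\beta^k+e_j}h_k\in A$. Therefore $A$ contains all
polynomials. Since $X=K'$, it also contains the reciprocals of those
without zeros on $K$. The set $K$ is polynomially convex in case (a) and
rationally convex in case (b), so the classical theorems
\cite[Chapter~1]{Stout} give $f\in A$.
\end{proof}

Consequently, the equivalent conditions of \cite[Theorem~2]{VC} hold for
every compact $S$-convex set.

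\section{Lattice points and Laurent polynomials}\label{sec:lattice}

A subspace $E\subset\R^n$ is \emph{rational} if it is spanned by integer
vectors; we include $E=\{0\}$. Khinchin's flatness theorem, see \cite{KL},
says that if a convex body in $\R^d$ contains no point of a lattice of rank
$d$, then some nonzero linear form that is integral on the lattice
oscillates on the body by at most a constant depending only on $d$. We need
the following variant.

\begin{lemma}\label{lem:flat}
There is a constant $\gamma_n\ge1$ with the following property. If
$E\subset\R^n$ is rational, $C\subset E$ is compact and convex, $0\in C$,
and $C\cap\Z^n$ does not span $E$, then some
$\xi\in\Z^n\setminus E^\perp$ satisfies $|\ip s\xi|\le\gamma_n$ for all
$s\in C$.
\end{lemma}

\begin{proof}
Choose $\xi_0\in\Z^n\setminus E^\perp$ orthogonal to $C\cap\Z^n$. If
$\xi_0\perp C$, take $\xi=\xi_0$. Otherwise let $s_0$ maximize
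$|\ip\cdot{\xi_0}|$ on $C$. The subset $\frac23s_0+\frac13C$ of $C$ misses
$\xi_0^\perp$, so it contains no lattice point, and neither does a small
closed neighbourhood of it in $E$. The flatness theorem gives a nonzero
form on $E$, integral on $E\cap\Z^n$, whose oscillation on $C$ is bounded
in terms of $n$. Since $E\cap\Z^n$ is a direct summand of $\Z^n$, this form
is the restriction of $\ip\cdot\xi$ for some $\xi\in\Z^n$. It vanishes at
$0\in C$, and the bound follows.
\end{proof}

The next estimate is a form of \cite[Lemma~5.3]{Sig}.

\begin{lemma}\label{lem:gap}
Let $m,N\ge1$ be integers, and let $P$ be a polytope with vertices in
$N^{-1}\Z^n$ and diameter at most $d$, where $d\ge1$. Every point of
$\Z^n\setminus mP$ has distance at least $(dN)^{-n}$ from $mP$.
\end{lemma}

\begin{proof}
The polytope $NP$ is defined by inequalities $\ip\cdot\nu\le b$ in which
$b\in\Z$ and $\nu\in\Z^n$ is the vector product of $n-1$ vectors, each a
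difference of vertices of $NP$ or a standard basis vector. (If $P$ has
empty interior, basis vectors are used to span a complement of the
directions of $P$.) Hence $|\nu|\le(dN)^{n-1}$. If
$\alpha\in\Z^n\setminus mP$, then $N\ip\alpha\nu\ge mb+1$ for one such pair
$(\nu,b)$, and the distance is at least $1/(N|\nu|)$.
\end{proof}

From now on we identify $(\C^*)^n$ with $G=\C^n/2\pi i\Z^n$ through
$z_j=e^{\zeta_j}$, and we always write $x=\re\zeta$ and $x_0=\re\zeta_0$.
Balls $\B(\zeta,r)$, Lipschitz constants, convolutions and integrals refer
to the coordinates $\zeta$. The manifold $G$ is complete K\"ahler, and its
canonical bundle is trivialized by the form
$d\zeta_1\wedge\cdots\wedge d\zeta_n$ of constant length. H\"ormander's
estimate, in the version of \cite[Th\'eor\`eme~4.1]{Dem}, therefore reads
as follows. Let $\phi$ be smooth on $G$, with Levi form bounded below by a
positive continuous function $\vartheta$, and let $\eta$ be a
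$\bar\partial$-closed $(0,1)$-form. Then $\bar\partial v=\eta$ has a
solution with
\begin{equation}\label{eq:hormander}
 \int_G|v|^2e^{-\phi}\le C_n\int_G\vartheta^{-1}|\eta|^2e^{-\phi},
\end{equation}
provided that the right-hand side is finite.

\begin{lemma}\label{lem:patch}
Let $0<r,\delta\le1$, and let $Q\subset\R^n$ be compact and convex with
$0\in Q$. Let $\psi$ be plurisubharmonic and $\lambda$-Lipschitz on $G$,
with $\psi-\varphi_Q(x)$ bounded above. Let $g$ be a bounded Borel function
on $G$. Assume that for each $\zeta_0\in G$ there is a holomorphic function
$h$ on $\B(\zeta_0,r)$ such that $|g-h|\le e^{\psi(\zeta_0)}$ on this ball.
Then there is a Laurent polynomial $p$, whose exponents have distance at
most $\delta$ from $Q$, such that
\[
 |g-p|\le C\delta^{-n/2-1}e^{\psi+r\lambda+\delta|x|}\qquad\text{on }G,
\]
where $C$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
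Let $\tilde g$ and $\tilde\psi$ be the convolutions of $g$ and $\psi$ with
a radial smoothing kernel supported in $\B(0,r/2)$. Then $\tilde\psi$ is
plurisubharmonic and $\tilde\psi\ge\psi$. The kernel reproduces holomorphic
functions, so for $\zeta_0$ and $h$ as in the statement
\[
 |\tilde g-h|\le e^{\psi(\zeta_0)}\ \text{on }\B(\zeta_0,r/2),\qquad
 |\bar\partial\tilde g(\zeta_0)|\le Ce^{\psi(\zeta_0)}.
\]
Put $\omega=(1+\delta^2|x|^2)^{1/2}$ and $\phi=2\tilde\psi+2\omega$. The
Levi form of $\phi$ is at least $\delta^2\omega^{-3}/2$. By
\eqref{eq:hormander} there is $v$ such that $p=\tilde g-v$ is holomorphic
on $G$ and
\[
 \int_G|v|^2e^{-\phi}\le C\delta^{-2}\int_{\R^n}\omega^3e^{-2\omega}\,dx
 \le C\delta^{-n-2}.
\]
Since $\tilde g$ is bounded and $\varphi_Q\ge0$, the function
$|p|^2e^{-2\varphi_Q(x)-2\delta|x|}$ is integrable on $G$. By Parseval's
identity, each exponent $\alpha$ occurring in the Laurent series of $p$
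satisfies
\[
 \int_{\R^n}e^{2(\ip\alpha x-\varphi_Q(x)-\delta|x|)}\,dx<\infty .
\]
If the distance from $\alpha$ to $Q$ exceeded $\delta$, the integrand would
be at least $1$ on a nonempty open cone. Hence $p$ is a Laurent polynomial
of the required kind.

On $\B(\zeta_0,r/2)$ the function $h-p=(h-\tilde g)+v$ is holomorphic, and
$\phi/2\le\psi(\zeta_0)+r\lambda+\delta|x_0|+2$. The mean value inequality
therefore gives the asserted bound for $|h-p|$ at $\zeta_0$. It remains to
add $|g-h|(\zeta_0)\le e^{\psi(\zeta_0)}$.
\end{proof}

\section{Averages over subtori}\label{sec:averages}

In this section $u$ is a plurisubharmonic function on $G$ and $f$ is a
holomorphic function on $\{u<0\}$ such that
\begin{equation}\label{eq:standing}
 u\ \text{is $\ell$-Lipschitz},\qquad |u(\zeta)-\varphi_S(x)|\le c,\qquad
 |f|\le1 .
\end{equation}
For a rational subspace $E$, the image $T_E$ of $iE^\perp$ in $G$ is a
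compact torus. Put
\[
 M_E(\zeta)=\max_{\tau\in T_E}u(\zeta+\tau),\qquad
 u_E(\zeta)=\inf_{y\in E^\perp}M_E(\zeta+y).
\]
The minimax theorem gives
$\inf_{y\in E^\perp}\varphi_S(x+y)=\varphi_{S\cap E}(x)$, and so
\begin{equation}\label{eq:growth}
 |u_E(\zeta)-\varphi_{S\cap E}(x)|\le c;\qquad
 \text{in particular}\quad u_E\ge-c .
\end{equation}
Both $M_E$ and $u_E$ are $\ell$-Lipschitz. The function $M_E(\zeta+w)$ is
plurisubharmonic in $(\zeta,w)\in\C^n\times(E^\perp+iE^\perp)$ and
independent of $\operatorname{Im}w$. It is therefore convex in $\re w$.
Kiselman's minimum principle \cite{Kis} states that the infimum over $w$ of
such a function is plurisubharmonic in $\zeta$. Thus $u_E$ is
plurisubharmonic.

If $u_E(\zeta)<0$, we choose $y\in E^\perp$ with $M_E(\zeta+y)<0$ and set
\[
 f_E(\zeta)=\int_{T_E}f(\zeta+y+\tau)\,d\tau ,
\]
where $d\tau$ is the normalized Haar measure. The choice of $y$ does not
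matter. Indeed, with $w$ in place of $y$, the integral is holomorphic on
the convex tube $\{w\in E^\perp+iE^\perp:\ M_E(\zeta+w)<0\}$ and
independent of $\operatorname{Im}w$, hence constant. Thus $f_E$ is
holomorphic on $\{u_E<0\}$, and $|f_E|\le1$. Both $u_E$ and $f_E$ are
invariant under translations by $E^\perp+iE^\perp$. For $E=\R^n$ we recover
$u$ and $f$.

The next lemma compares these functions for $E$ and for a hyperplane in
$E$. It is essential that no bound on the length of $\xi$ is needed.

\begin{lemma}\label{lem:step}
For all $B,\eta>0$ there is $L_0=L_0(B,\eta,c,\ell,n)$ with the following
property. Let $L\ge L_0$, let $E$ be rational, let $\xi\in\Z^n$, and put
$F=E\cap\xi^\perp$. If $\zeta\in G$ satisfies
$\varphi_{S\cap E}(x\pm L\xi)\le B$ for both signs, then
$u_F(\zeta)\le u_E(\zeta)+\eta$. If moreover $u_E(\zeta)<-\eta$, then
$|f_E(\zeta)-f_F(\zeta)|\le e^{-\sqrt L}$.
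\end{lemma}

\begin{proof}
Put $A=B+3c+1$, and fix $0<\kappa<1$ with $(1+2A+\ell)\kappa\le\eta/2$.
Choose $y_0,y_+,y_-\in E^\perp$ such that
\[
 M_E(\zeta+y_0)\le u_E(\zeta)+\kappa,\qquad
 \varphi_S(x\pm L\xi+y_\pm)\le B+1 .
\]
By convexity $\varphi_{S\cap E}(x)\le B$, so \eqref{eq:standing} and
\eqref{eq:growth} give $\varphi_S(x+y_0)\le B+2c+1$. Define
\[
 y=(1-\kappa)y_0+\kappa\,\frac{y_++y_-}2,\qquad
 \xi'=\xi+\frac{y_+-y_-}{2L},\qquad
 v(\lambda)=M_E(\zeta+y+\lambda\xi') .
\]
The function $v$ is subharmonic on $\C$. The identity
\[
 x+y\pm\kappa L\xi'=(1-\kappa)(x+y_0)+\kappa(x\pm L\xi+y_\pm)
\]
shows that $|v|\le A$ on the strip $|\re\lambda|\le\kappa L$. We also have
$|M_E|\le A$ at $\zeta+y_0$ and at $\zeta+(y_++y_-)/2$. The convexity of
$M_E$ along $E^\perp$ then gives
\begin{equation}\label{eq:v0}
 v(0)\le u_E(\zeta)+(1+2A)\kappa .
\end{equation}

Since $\xi'-\xi\in E^\perp$, we have $v(s+it)=M_E(\zeta+y+s\xi'+it\xi)$,
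which is $2\pi$-periodic in $t$. Let $\mu(s)$ be its maximum and
$\bar v(s)$ its mean with respect to $t$. From $F^\perp=E^\perp+\R\xi$ we
get $\mu(0)=M_F(\zeta+y)$. Put $\rho=2\sqrt L$, which is less than
$\kappa L$ for large $L$. The functions $\mu$ and $\bar v$ are convex and
bounded by $A$ on $[-\kappa L,\kappa L]$, so
\begin{equation}\label{eq:slow}
 \mu(s)\le\mu(0)+\frac{2A\rho}{\kappa L},\qquad
 \bar v(s)\le\bar v(0)+\frac{2A\rho}{\kappa L}\qquad(|s|\le\rho).
\end{equation}
Apply the submean inequality on a disc of radius $\rho$ centred at a point
$it_0$ where $v(it_0)=\mu(0)$. On the vertical chord with abscissa $s$,
complete periods contribute nothing to the integral of $v-\bar v(s)$, so
this integral is at most $4\pi A$. Hence
\begin{equation}\label{eq:maxmean}
 \mu(0)-\bar v(0)\le\frac{2A\rho}{\kappa L}+\frac{8A}\rho .
\end{equation}

Cover $\R^n/2\pi\Z^n$ by $J=J(\kappa,n)$ Borel sets of diameter at most
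$\kappa$. One of them contains $t\xi$ for a set of $t\in\R/2\pi\Z$ of
normalized measure at least $1/J$. After subtracting one of these values of
$t$ from the others, we obtain a set of the same measure on which $t\xi$ is
within $\kappa$ of $2\pi\Z^n$. On that set $v(it)\le v(0)+\ell\kappa$.
Integrating the nonnegative function $\mu(0)-v(it)$ gives
\[
 \mu(0)\le v(0)+\ell\kappa+J\bigl(\mu(0)-\bar v(0)\bigr).
\]
Together with \eqref{eq:v0}--\eqref{eq:maxmean}, this shows that for large
$L$
\[
 \mu(s)\le u_E(\zeta)+\eta\qquad(|s|\le\rho).
\]
As $u_F(\zeta)\le\mu(0)$, the first assertion follows.

If $u_E(\zeta)<-\eta$, then $u_E(\zeta+\lambda\xi)\le v(\lambda)<0$ for
$|\re\lambda|\le\rho$. On this strip $h(\lambda)=f_E(\zeta+\lambda\xi)$ is
holomorphic, $2\pi i$-periodic and bounded by $1$. So
$h(\lambda)=\sum_{j\in\Z}a_je^{j\lambda}$ with $|a_j|\le e^{-\rho|j|}$.
The surjective homomorphism $(\tau,t)\mapsto\tau+it\xi$ from
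$T_E\times(\R/2\pi\Z)$ to $T_F$ preserves normalized Haar measure, and
$M_F(\zeta+y)<0$. Therefore $a_0=f_F(\zeta)$, and
\[
 |f_E(\zeta)-f_F(\zeta)|=|h(0)-a_0|\le2\sum_{j\ge1}e^{-\rho j}
 \le e^{-\sqrt L}
\]
for large $L$.
\end{proof}

The subspaces that matter at a given point are determined by
\[
 S(x)=\{s\in S:\ \ip sx\ge-1\},\qquad
 \Lambda_N(x)=\spn_\R\bigl(NS(x)\cap\Z^n\bigr).
\]
Since $S(x)$ is convex and contains $0$, the spaces $\Lambda_N(x)$ increase
with $N$.

\begin{proposition}\label{prop:descent}
For all $B,\eps>0$ the following holds when $N$ is large enough in terms of
$B,\eps,c,\ell,n$. Let $\zeta\in G$, assume that
$\Lambda_N(x)=\Lambda_{N^2}(x)$, and denote this space by $F$. If
$E\supset F$ is rational and $\varphi_{S\cap E}(x)\le B$, then
$u_F(\zeta)\le u_E(\zeta)+\eps$. If moreover $u_E(\zeta)<-\eps$, then
$|f_E(\zeta)-f_F(\zeta)|\le e^{-\sqrt N}$.
\end{proposition}

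\begin{proof}
Suppose that $E\ne F$, and put $L=N^2/\gamma_n$. The lattice points of
$N^2(S(x)\cap E)$ lie in $F$. By Lemma~\ref{lem:flat} there is
$\xi\in\Z^n\setminus E^\perp$ with $|\ip s\xi|\le1/L$ on $S(x)\cap E$. A
lattice point $\alpha\in NS(x)$ lies in $E$, so
$|\ip\alpha\xi|\le N/L<1$ and thus $\ip\alpha\xi=0$. Hence
$F\subset E\cap\xi^\perp\subsetneq E$.

For $s\in S\cap E$ put $t=\max(1,-\ip sx)$. Then $s/t\in S(x)\cap E$, and
therefore
\[
 \ip s{x\pm L\xi}\le\ip sx+t\le B+1 .
\]
So Lemma~\ref{lem:step}, with $B+1$ and $\eta=\eps/n$, applies to $E$ and
$E\cap\xi^\perp$. The latter space again satisfies our hypotheses, and we
reach $F$ in at most $n$ steps. Each step raises the value of $u_E(\zeta)$
by at most $\eta$. If the initial value is less than $-\eps$, then the
value before each step is less than $-\eta$, and $f_E(\zeta)$ changes in
total by at most $ne^{-\sqrt L}\le e^{-\sqrt N}$.
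\end{proof}

\section{A weight with rational polyhedral growth}\label{sec:weight}

We first prove Theorem~\ref{thmB} on the torus. The proof sorts the points
$x\in\R^n$ by means of a hierarchy of scales, one for each dimension. This
device is familiar from the resonant blocks of Nekhoroshev \cite{Nek}.

\begin{proposition}\label{prop:torus}
Let $u$ and $f$ be as in Section~\ref{sec:averages}, and extend $f$ by zero
to $G$. Let $Z\subset G$ be compact and let $\eps_0>0$. For every
sufficiently large $j$ there is $p\in\cP^S_j$ such that
$|f-p|\le e^{j(u+\eps_0)}$ on $Z$.
\end{proposition}

\begin{proof}
Fix $0<\eps<1$, choose $D\ge1$ with $|s|\le D$ on $S$, and put
\[
 c_1=c+4\max_{\zeta\in Z}\varphi_S(x),\qquad B=\frac{c_1+c+3n+1}\eps .
\]
The integer $m$ below is assumed to be large in terms of
$n,c,\ell,D,Z,\eps$. Let
\[
 N_k=m^{7^k}\quad(0\le k\le n+1),\qquad N=N_{n+1},\qquad
 P=\frac1N\conv\bigl((1+\eps)NS\cap\Z^n\bigr).
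\]
Then $0\in P\subset(1+\eps)S$.

\smallskip
\emph{Step 1: the pieces of the weight.}
A \emph{frame} of length $k$, where $0\le k\le n$, is a set $a$ of $k$
linearly independent points of $N_kS\cap\Z^n$. There are finitely many
frames, and the empty set is one of them. Let $E_a$ be the span of $a$ and
$\sigma_a$ the sum of its elements. Define
\[
 w_a=u_{E_a}+N_k^{-2}\ip{\sigma_a}x+3k\eps,\qquad
 w_*=(1+\eps)\varphi_P(x)-c_1 .
\]
These functions are plurisubharmonic and Lipschitz with the constant
$\ell_1=\ell+4nD$. We claim that
\begin{equation}\label{eq:inclusion}
 a\subset N_kP,\qquad
 (S\cap E_a)+\tau\sigma_a\subset P\quad\text{for }N^{-1}\le\tau\le N_k^{-2}.
\end{equation}
The first inclusion holds because $N_k$ divides $N$. For the second, write
$s\in S\cap E_a$ as $\sum_{\alpha\in a}t_\alpha\alpha$. Then
$N(s+\tau\sigma_a)$ is a convex combination of points
$\sum j_\alpha\alpha$ with $j_\alpha\in\Z$ and
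$|j_\alpha-Nt_\alpha-N\tau|\le1$. For these points
$0\le j_\alpha-Nt_\alpha\le2N\tau$, so they lie in
$NS+2nN\tau N_kS\subset(1+\eps)NS$. This proves \eqref{eq:inclusion}.

By \eqref{eq:growth} and the case $\tau=N_k^{-2}$ of \eqref{eq:inclusion},
\begin{equation}\label{eq:dominate}
 w_a\le\varphi_P(x)+c+3n;\qquad\text{hence}\quad
 w_*>\max(w_a,0)\ \text{ if }\varphi_P(x)\ge B .
\end{equation}
At points with $\varphi_P(x)\le B$ we have the following three facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $w_a\le u_{E_a}+(3k+\frac12)\eps$.
\item If $a\subset2N_kS(x)$, then
$w_a\ge u_{E_a}+(3k-\frac12)\eps>-c-1$ and $\varphi_{S\cap E_a}(x)\le B+1$.
\item If $a\not\subset N_k^3S(x)$, then $w_a<-c-1$.
\end{enumerate}
Indeed, \eqref{eq:inclusion} gives $\ip\alpha x\le BN_k$ for $\alpha\in a$,
which implies (F1). With $\tau=N^{-1}$ it also gives
$\varphi_{S\cap E_a}(x)\le B-\ip{\sigma_a}x/N$. In (F2) we have
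$\ip{\sigma_a}x\ge-2nN_k$, and both assertions follow. In (F3) some
$\alpha\in a$ satisfies $\ip\alpha x<-N_k^3$, so
\[
 w_a\le B+c+3n+(N_k^{-2}-N^{-1})(nBN_k-N_k^3)<-c-1 .
\]

\smallskip
\emph{Step 2: active and stable frames.}
A frame $a$ of length $k$ is \emph{active} at $x$ if $a\subset N_kS(x)$.
Let $k(x)$ be the greatest length of a frame active at $x$. Activity is a
closed condition on $x$, so $k(x)$ is upper semicontinuous. A frame $a$ of
length $k$ is \emph{stable} at $x$ if $a\subset N_k^3S(x)$ and $k\ge k(x')$
for some $x'$ with $|x-x'|\le1/D$. In particular, a longest active frame at
$x$ is stable at $x$.

If $|x-x'|\le1/D$, then $S(x)\subset2S(x')$. Since $2N_k^6\le N_{k+1}$, a
stable frame satisfies
\[
 E_a\subset\Lambda_{N_k^3}(x)\subset\Lambda_{N_k^6}(x)
 \subset\Lambda_{N_{k+1}}(x') .
\]
The last space has dimension at most $k$, as no frame of length $k+1$ is
active at $x'$. Hence
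\begin{equation}\label{eq:stable}
 E_a=\Lambda_{N_k^3}(x)=\Lambda_{N_k^6}(x).
\end{equation}
This has two consequences. First, if $a$ and $b$ are stable at $x$ and
their lengths satisfy $|a|\le|b|$, then $E_a\subset E_b$. Second,
Proposition~\ref{prop:descent} applies with the parameter $N_k^3\ge m^3$.
Thus, if $a$ is stable at $x$, if $E\supset E_a$ is rational, and if
$\varphi_{S\cap E}(x)\le B+1$, then
\begin{align}
 u_{E_a}(\zeta)&\le u_E(\zeta)+\eps,\label{eq:compu}\\
 |f_E(\zeta)-f_{E_a}(\zeta)|&\le e^{-m^{3/2}}\qquad
 \text{provided that }u_E(\zeta)<-\eps.\label{eq:compf}
\end{align}

\smallskip
\emph{Step 3: the weight.}
Define
\[
 W(\zeta)=\max\Bigl\{w_*(\zeta),\ \max_{|a|\ge k(x)}w_a(\zeta)\Bigr\}.
\]
We claim that near any point $\zeta_0$ this function coincides with
$W_0=\max\{w_*,\max_{|a|\ge k(x_0)}w_a\}$. For $x$ near $x_0$ we have
$k(x)\le k(x_0)$. By continuity it is therefore enough to prove
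$w_a(\zeta_0)<W_0(\zeta_0)$ for each frame $a$ such that
$k(x')\le|a|<k(x_0)$ for some $x'$ within $1/D$ of $x_0$.

If $\varphi_P(x_0)\ge B$, this follows from \eqref{eq:dominate}. Otherwise
let $b$ be a longest active frame at $x_0$. If
$a\not\subset N_{|a|}^3S(x_0)$, then $w_a(\zeta_0)<w_b(\zeta_0)$ by (F2)
and (F3). In the remaining case $a$ and $b$ are stable at $x_0$, so
$E_a\subset E_b$. Then (F1), \eqref{eq:compu} and (F2) give, at $\zeta_0$,
\[
 w_a\le u_{E_b}+\bigl(3|a|+\tfrac32\bigr)\eps
 <u_{E_b}+\bigl(3|b|-\tfrac12\bigr)\eps\le w_b .
\]
The claim is proved. It shows that $W$ is plurisubharmonic and
$\ell_1$-Lipschitz on $G$. By \eqref{eq:dominate}, the difference
$W-(1+\eps)\varphi_P(x)$ is bounded above.

On $Z$ we have $w_*\le-c\le u$ and $\varphi_P(x)\le2\varphi_S(x)<B$. Since
$x$ is bounded there and $m$ is large, every frame with $|a|\ge k(x)$ is
stable at $x$. From (F1) and \eqref{eq:compu} with $E=\R^n$ we obtain
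\begin{equation}\label{eq:WZ}
 W\le u+(3n+2)\eps\qquad\text{on }Z .
\end{equation}

\smallskip
\emph{Step 4: an almost holomorphic function.}
By \eqref{eq:stable}, all longest active frames at $x$ have the same span
$E(x)$. This space takes finitely many values, each on a Borel set. By
\eqref{eq:dominate} and (F2),
\begin{equation}\label{eq:negative}
 W(\zeta)<0\quad\Longrightarrow\quad \varphi_P(x)<B,\quad W(\zeta)>-c-1,
 \quad u_{E(x)}(\zeta)\le W(\zeta)+\frac\eps2 .
\end{equation}
We may thus define a Borel function $g$, with $|g|\le1$, by
\[
 g(\zeta)=f_{E(x)}(\zeta)\quad\text{if }W(\zeta)<-3\eps,\qquad
 g(\zeta)=0\quad\text{otherwise}.
\]
Let us verify the local hypothesis of Lemma~\ref{lem:patch} for
$\psi=m(W+4\eps)$ and $r=\eps/(2\ell_1)$. Note that $r\le1/D$.

If $W(\zeta_0)\ge-4\eps$, take $h=0$. If $W(\zeta_0)<-4\eps$, then
\eqref{eq:negative} and the Lipschitz bounds show that $W<-3\eps$ and
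$u_{E(x_0)}<-3\eps$ on $\B(\zeta_0,r)$, and we take $h=f_{E(x_0)}$. For
$\zeta$ in this ball, let $b$ and $b_0$ be longest active frames at $x$ and
$x_0$, respectively. Since $S(x_0)\subset2S(x)$, both frames are stable at
$x$ and satisfy the hypothesis of (F2) at $x$. One of their spans contains
the other, and both $u_{E_b}(\zeta)$ and $u_{E_{b_0}}(\zeta)$ are less than
$-\eps$. So \eqref{eq:compf} and \eqref{eq:negative} give
\[
 |g(\zeta)-h(\zeta)|\le e^{-m^{3/2}}\le e^{\psi(\zeta_0)} .
\]

\smallskip
\emph{Step 5: the polynomial.}
Apply Lemma~\ref{lem:patch} with
\[
 \lambda=m\ell_1,\qquad Q=\lceil(1+\eps)m\rceil P,\qquad
 \delta=\tfrac12(4DN)^{-n}.
\]
By Lemma~\ref{lem:gap}, the exponents of the resulting polynomial $p$ lie
in $Q\subset(1+4\eps)mS$. The radius $r$ does not depend on $m$, and
$1/\delta$ grows only like a fixed power of $m$. Hence \eqref{eq:WZ} yields
\[
 |g-p|\le e^{m(u+(3n+7)\eps)}\qquad\text{on }Z .
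\]
At points of $Z$ where $u<-(3n+5)\eps$ we have $W<-3\eps$, and
\eqref{eq:compf} with $E=\R^n$ gives $|f-g|\le e^{-m^{3/2}}\le e^{mu}$. At
the other points $|f-g|\le2\le2e^{m(u+(3n+5)\eps)}$. Therefore
\[
 |f-p|\le e^{m(u+(3n+8)\eps)}\qquad\text{on }Z .
\]
Given a large $j$, take $m=\lfloor j/(1+4\eps)\rfloor$. Then
$p\in\cP^S_j$. Moreover $mu\le ju+5c\eps j$, because $u\ge-c$ and
$0\le j-m\le5\eps j$. The proposition follows if $\eps$ is chosen with
$(3n+8+5c)\eps\le\eps_0$.
\end{proof}

The coordinate hyperplanes are now reached by the maximum principle. We
smooth $u$ by convolution on the torus, as in \cite[Section~5]{MSSS}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $|f|\le1$. Fix $\eps>0$. For each $z\in K$ there is a
real number $t$ with $u(z)<t<q(z)+\eps$. By semicontinuity and compactness,
$K$ is covered by finitely many closed polydiscs $\Delta_i$, with
distinguished boundaries $Z_i\subset(\C^*)^n$, for which there are
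$t_i\in\R$ such that
\[
 u<t_i\ \text{on }\Delta_i,\qquad t_i<q+\eps\ \text{on }K\cap\Delta_i .
\]
Choose $C$ so that $\varphi_S(x)-C<t_i$ on $Z_i$ for every $i$. Let
$\tilde u$ be the convolution on $G$ of $\max(u,\varphi_S(x)-C)$ with a
radial smoothing kernel, whose support is so small that $\tilde u<t_i$ on
each $Z_i$. Then $\tilde u$ is plurisubharmonic and $\tilde u\ge u$. The
function being convolved differs from the Lipschitz function $\varphi_S(x)$
by a bounded function, so $\tilde u$ is Lipschitz and
$\tilde u-\varphi_S(x)$ is bounded.

Let $\tilde f$ equal $f$ on $\{\tilde u<0\}$ and $0$ elsewhere on $G$. For
large $m$, Proposition~\ref{prop:torus} gives $p_m\in\cP^S_m$ with
$|\tilde f-p_m|\le e^{m(t_i+\eps)}$ on every $Z_i$. If $t_i\le0$, then
$\Delta_i\subset\Omega$ and $\tilde f=f$ on $Z_i$, so the maximum principle
gives $|f-p_m|\le e^{m(t_i+\eps)}$ on $\Delta_i$. If $t_i>0$, then
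$|p_m|\le2e^{m(t_i+\eps)}$ on $Z_i$, and hence on $\Delta_i$. In both cases
\[
 |f-p_m|\le3e^{m(t_i+\eps)}\qquad\text{on }K\cap\Delta_i .
\]
Thus $d^S_{K,q,m}(f)\le3e^{2m\eps}$ for large $m$, which proves the first
assertion. The second follows by taking constant weights $q>\max_Ku$.
\end{proof}

\section{Applications: rates of approximation and the Oka--Stolzenberg
criterion}\label{sec:applications}

The set $\Omega$ in Theorem~\ref{thmB} may have unbounded components, on
which we are free to put $f=0$. This is how the theorem applies to compact
hulls.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $U$ be a bounded open neighbourhood of $K_R$ such that $f$ is
holomorphic near $\overline U$. For each $z\in\partial U$ there are $m\ge1$
and $p\in\cP^S_m$ with $|p(z)|>1>R^m\|p\|_K$. By compactness, finitely many
such polynomials $p_j\in\cP^S_{m_j}$ give a function
\[
 u=\max_j\frac1{m_j}\log|p_j|\in\cL^S
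\]
with $u>0$ on $\partial U$ and $\max_Ku<-\log R$. The set $\Omega=\{u<0\}$
misses $\partial U$. Hence the function equal to $f$ on $\Omega\cap U$ and
to $0$ on $\Omega\setminus U$ is bounded and holomorphic on $\Omega$. Since
$K\subset\Omega\cap U$, Theorem~\ref{thmB} gives
$\limsup_md^S_{K,m}(f)^{1/m}\le\exp(\max_Ku)<1/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $V=V^S_{K,q}$, and note that $V\le q$ on $K$.

(ii)$\Rightarrow$(i). Let $F$ be the function in (ii) and let $0<r<R$. Put
$f_r=F$ on $X_r$ and $f_r=0$ elsewhere. Theorem~\ref{thmB}, applied to
$u=V-\log r$ and the weight $q-\log r$, gives
$\limsup_md^S_{K,q,m}(f_r)^{1/m}\le1/r$. The function $f-f_r$ is bounded on
$K$ and vanishes where $q<\log r$, so
$\|(f-f_r)e^{-mq}\|_K=O(r^{-m})$. Letting $r\to R$ we obtain (i).

(i)$\Rightarrow$(ii). This is the classical telescoping argument; compare
\cite[Section~2]{MSiS}. Put $p_0=0$, and for $m\ge1$ choose
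$p_m\in\cP^S_m$ with
\[
 \|(f-p_m)e^{-mq}\|_K\le d^S_{K,q,m}(f)+R^{-m}.
\]
Then $p_m(z)\to f(z)$ whenever $z\in K$ and $q(z)<\log R$. Let
$0<r<r'<R$. Since $q$ is bounded below, there is $C$ such that
$\|(p_m-p_{m-1})e^{-mq}\|_K\le C(r')^{-m}$ for all $m\ge1$. The definition
of $V$ now gives
\[
 |p_m-p_{m-1}|\le C\bigl(e^V/r'\bigr)^m\qquad\text{on }\C^n .
\]
Thus $p_m$ converges uniformly on the open set $X_r$ to a bounded function.
As $r<R$ is arbitrary, the limit satisfies (ii).
\end{proof}

The following example uses the triangle of \cite[Section~1]{Sig}. It shows
that the boundedness assumptions in Theorems~\ref{thmB} and~\ref{thmC}
cannot be dropped, and that boundedness on the hull alone does not imply
approximability.

\begin{example}\label{ex:lines}
Let $S=\conv\{0,e_1,e_1+e_2\}$, so that $\cP^S=\C[z_1,z_1z_2]$, and let
\[
 K=\{|z_1|=1\}\times\{0,1,2\},\qquad f(z)=z_1z_2^2 .
\]
The polynomials $z_1$ and $z_1^3z_2(z_2-1)(z_2-2)$ belong to $\cP^S$. Hence
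every point of $\widehat K^S$ satisfies $|z_1|\le1$, and also $z_1=0$ or
$z_2\in\{0,1,2\}$. So the entire function $f$ has
$\|f\|_{\widehat K^S}=\|f\|_K=4$. The coefficient of $z_1$ in an element of
$\cP^S$ is an affine function of $z_2$. Therefore the functional
\[
 g\longmapsto\frac1{2\pi i}\int_{|z_1|=1}
 \bigl(g(z_1,0)-2g(z_1,1)+g(z_1,2)\bigr)\frac{dz_1}{z_1^2}
\]
on $C(K)$ annihilates $\cP^S$. Its value at $f$ is $2$, so $f$ is not
approximable on $K$.

For the same $S$ and the unit torus we have
$V^S_{\T^2,0}=\log\max(1,|z_1|,|z_1z_2|)$ by
\cite[Proposition~4.3]{MSSS}, so $(\T^2,0)$ is regular. The function $z_2$
is holomorphic on every $X_R$, but it is orthogonal to $\cP^S$ in
$L^2(\T^2)$.
\end{example}

We conclude with the Oka--Stolzenberg criterion. Because the degree is
fixed, it can be proved without any approximation theorem on the hull.

\begin{proof}[Proof of Theorem~\ref{thmD}]
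If $z\notin\widehat K^S$, take $p\in\cP^S$ with $p(z)=1>\|p\|_K$ and put
$p_t=p-(1+t)$, as in \cite[Theorem~6.1]{VC}.

Conversely, let $(p_t)$ be a path as in the statement. We may normalize it
to lie on the unit sphere of the finite-dimensional space $\cP^S_m$ for
some norm. Along a sequence $t\to\infty$ it then converges to a nonzero
polynomial. By Hurwitz's theorem the limit has no zeros in $\C^n$, so it is
a nonzero constant. Consequently some $p_{t_1}$ is invertible in the
closure $A$ of $\cP^S$ in $C(K)$.

Let $\delta>0$ be the minimum of $|p_t(w)|$ on $[0,t_1]\times K$. If $p_t$
is invertible in $A$ and $t\le t_1$, then its inverse has norm at most
$1/\delta$. Hence $p_s$ is invertible whenever $\|p_s-p_t\|_K<\delta$. By
uniform continuity, finitely many such steps show that $p_0$ is invertible
in $A$. Evaluation at any point of $\widehat K^S$ extends to a character of
$A$, so $p_0$ has no zero on $\widehat K^S$. Thus $z\notin\widehat K^S$.
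\end{proof}

\end{document}
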